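\documentclass[a4paper,oneside,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.3cm]{geometry}
\usepackage{hyperref}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\scalar}[2]{\langle#1,#2\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}


\begin{document}

\title[Flocking of CS and MT models via a telescoping sum]{Flocking of the
Cucker-Smale and Motsch-Tadmor models on weighted digraphs via a telescoping sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cotil's flocking theorem for the Cucker-Smale and
Motsch-Tadmor models under hierarchical leadership. For each $k$, take the
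diameter of the velocities of the agents of height at most $k$. The sum of
these diameters is a Lyapunov function, because the bounds on their derivatives
telescope. The proof needs no Markov process, transition matrix or induction
over the agents. It gives a stronger result, namely an integral flocking
condition which is exact on examples of every height. A weighted sum handles
every digraph with a unique closed class, with a better constant. The
reversible and scrambling cases are included for completeness.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Alignment models describe how a group of animals can agree on a velocity when
each member only imitates some of the others. In the model of Cucker and Smale
\cite{CS}, the strength of the imitation decreases with distance. In the variant
of Motsch and Tadmor \cite{MT}, it is also divided by the total influence that
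the agent receives. We consider both models on a weighted directed graph, which
records who pays attention to whom.

\medskip
\textbf{Model and Notations:} There are $N\geq2$ agents, whose positions and
velocities $x_i,v_i\in\mathbb{R}^d$ obey
\begin{equation}\label{eq:model}
    x_i'=v_i,\qquad v_i'=\sum_{j\ne i}q_{ij}(t)(v_j-v_i).
\end{equation}
The rates take one of the two forms
\begin{subequations}
\begin{align}
    q_{ij}&=\alpha A_{ij}\psi(\norm{x_i-x_j}),\label{eq:CS}\\
    q_{ij}&=\frac{\alpha A_{ij}\psi(\norm{x_i-x_j})}
    {a_i+\sum_{l\ne i}A_{il}\psi(\norm{x_i-x_l})}.\label{eq:MT}
\end{align}
\end{subequations}
Here $\alpha>0$, the norm is Euclidean, and the communication function
$\psi:\mathbb{R}_+\to(0,1]$ is non-increasing. The numbers $A_{ij}$ and $a_i$
are non-negative. We write $A_i=\sum_{j\ne i}A_{ij}$ and require $a_i+A_i>0$.
The interaction graph has an edge $i\to j$ when $i\ne j$ and $A_{ij}>0$. Set
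\[
X(t)=\max_{i,j}\norm{x_i(t)-x_j(t)},\qquad V(t)=\max_{i,j}\norm{v_i(t)-v_j(t)}.
\]
A solution \emph{flocks} if $X$ is bounded and $V(t)\to0$. Flocking is
\emph{unconditional} if every solution flocks.

\medskip
On the complete graph there is a well-known short route to flocking. Ha and Liu
\cite{HL} add a primitive of the communication function to a measure of the
spread of the velocities, and observe that the sum decreases. Motsch and Tadmor
\cite{MT,MT2} run this argument with the diameters $X$ and $V$. It does not apply
directly to a sparse graph, where $V'$ may vanish although $V>0$. General
digraphs were treated by Dong and Qiu \cite{DQ} through a contraction estimate
over successive time windows, and such estimates are still used in the recent
works \cite{CCP,JKLS}. In dimension one, Ha, Li and Zhang \cite{HLZ} obtained
unconditional flocking for non-integrable $\psi$ on digraphs with a spanning
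tree.

Shen \cite{Shen} introduced \emph{hierarchical leadership}: every edge $i\to j$
has $j<i$, and an edge leaves every $i>1$. He proved unconditional flocking of
the Cucker-Smale model for $\psi(r)=(1+r^2)^{-\beta/2}$ with $\beta<1$. Pignotti
and Reche Vallejo \cite{PR} extended this to non-integrable $\psi$, and allowed a
time delay. Both proofs add the agents one at a time and carry exponentially
small remainders through the induction. Explicit conditions for arbitrary $\psi$
and arbitrary weights are due to Cotil. In the statement below, $H$ is the
largest number of edges in a path of the graph, and
\[
A_*=\min_{i>1}A_i,\qquad B_*=\min_{i>1}\frac{A_i}{a_i+A_i},\qquad
\bar a=\max_{i>1}a_i.
\]

\begin{thm}[{\cite[Theorem 1.2 and Section 3.3]{Cotil}}]\label{thm:main}
Under hierarchical leadership, a solution of \eqref{eq:model} flocks provided that
\begin{align*}
    V(0)&<\frac{\alpha A_*}{H}\sup_{r\geq X(0)}(r-X(0))\psi(r)
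    &&\text{for Model \eqref{eq:CS},}\\
    V(0)&<\frac{\alpha B_*}{H}\sup_{r\geq X(0)}(r-X(0))
    \frac{(\bar a+A_*)\psi(r)}{\bar a+A_*\psi(r)}
    &&\text{for Model \eqref{eq:MT}.}
\end{align*}
When $\bar a=0$, Model \eqref{eq:MT} therefore flocks unconditionally for every
$\psi$.
\end{thm}

The proof in \cite{Cotil} represents the velocities by a time-inhomogeneous jump
process and applies Dobrushin's contraction inequality. It then constructs the
process from exponential clocks, compares its absorption time with a gamma
variable, and concludes by a continuity argument.

We keep a continuity argument and replace all the other steps by one
computation. Let $V_k$ be the diameter of the velocities of the agents of height
at most $k$, so that $V_0=0$ and $V_H=V$. If the total rate of every agent $i>1$
is at least $\phi(X)$, a look at the two extreme agents gives
\[
V_k'\leq\phi(X)(V_{k-1}-V_k),\qquad\text{and hence}\qquad
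(V_1+\dots+V_H)'\leq-\phi(X)V.
\]
From here one concludes as on the complete graph. This proves Theorem
\ref{thm:main} with the suprema replaced by integrals, and so it also contains
the undelayed flocking theorems of \cite{Shen,PR} quoted above.

The idea of following the diameters of nested sets of agents goes back to Angeli
and Bliman \cite{AB}, who used it along spanning trees for consensus in discrete
time. Martin \cite{Martin} brought it to flocking with topological interactions.
We claim no priority for inequalities between such diameters. Our contribution
is to index them by the height, or by the coalescence distance of \cite{Cotil},
and to add them into a single function to which the argument of Ha and Liu
applies. The system of inequalities then never has to be solved.

\medskip
\textbf{Outline:} Section \ref{sec:prelim} lists the four assumptions on $A$
considered in \cite{Cotil} and recalls how to differentiate a diameter. Section
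\ref{sec:results} gives a flocking condition under each assumption, and Section
\ref{sec:proof} contains the proofs, which use no result from the papers cited.
The whole proof of Theorem \ref{thm:main} consists of Lemma \ref{lem:diam},
Proposition \ref{prop:crit} and Section \ref{subsec:prfHL}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Model and Notations}

A solution is a locally absolutely continuous function on $\mathbb{R}_+$ which
satisfies \eqref{eq:model} almost everywhere. The rates are bounded, so solutions
are locally Lipschitz, and so are all the diameters below. Differential
inequalities are understood almost everywhere. If $\psi$ is locally Lipschitz,
each initial condition gives a unique global solution, since the vector field is
locally Lipschitz with linear growth. Our proofs do not need this regularity.

We write $q_i=\sum_{j\ne i}q_{ij}$ for the total rate of agent $i$, and
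$B_{ij}=A_{ij}/(a_i+A_i)$. The length of a path is its number of edges, and may
be zero. Following \cite{Cotil}, the \emph{coalescence distance} $d_{ij}$ is the
least $k$ such that some vertex can be reached from both $i$ and $j$ by paths of
length at most $k$. It is $+\infty$ if there is no such $k$, and it is zero
exactly when $i=j$. Put $D=\max_{i,j}d_{ij}$.

\begin{ass}[Irreducible and reversible]\label{ass:rev}
The graph is strongly connected, and some positive probability vector $\pi$
satisfies $\pi_iA_{ij}=\pi_jA_{ji}$ for all $i\ne j$.
\end{ass}

\begin{ass}[Scrambling]\label{ass:scram}
$D=1$.
\end{ass}

\begin{ass}[Hierarchical leadership]\label{ass:HL}
Every edge $i\to j$ has $j<i$, and $A_i>0$ for every $i>1$.
\end{ass}

\begin{ass}[General leadership]\label{ass:GL}
$D<+\infty$, that is, the graph has a unique closed class.
\end{ass}

\subsection{The derivative of a diameter}

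The following standard fact reduces our computations to scalar ones.

\begin{lem}\label{lem:diam}
Let $P$ be a non-empty set of pairs of agents, and
$V_P=\max_{(i,j)\in P}\norm{v_i-v_j}$. For almost every $t$ the following holds.
Take any pair $(i,j)\in P$ and unit vector $\xi$ with
$\scalar{\xi}{v_i(t)-v_j(t)}=V_P(t)$, and put $u_l=\scalar{\xi}{v_l}$ for every
agent $l$. Then, at time $t$,
\[
V_P'=u_i'-u_j',\qquad\text{where}\qquad u_l'=\sum_{n\ne l}q_{ln}(u_n-u_l).
\]
If $P=S\times S$, then $u_j(t)\leq u_l(t)\leq u_i(t)$ for all $l\in S$. Moreover,
$X'\leq V$.
\end{lem}

\begin{proof}
Let $t>0$ be a time at which \eqref{eq:model} holds and $V_P$ is differentiable.
The function $V_P-(u_i-u_j)$ is non-negative and vanishes at $t$, so its
derivative vanishes there. If $P=S\times S$ and $l\in S$, both $u_l-u_j$ and
$u_i-u_l$ are at most $V_P=u_i-u_j$ at time $t$, which gives the ordering. The
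first argument, applied to the positions, gives
$X'=\scalar{\xi}{v_i-v_j}\leq V$ for some pair and some unit vector.
\end{proof}

\begin{rem}
We shall not use the probabilistic representation \cite[Theorem 1.1]{Cotil}, but
it is quickly recalled. Let $q(t)$ be the matrix with entries $q_{ij}(t)$ and
diagonal $-q_i(t)$, so that $v'=qv$. The transition function of the jump process
with generator $(q(T-s))_{0\leq s\leq T}$ satisfies
$\partial_sP_{\sigma,s}=P_{\sigma,s}\,q(T-s)$. Thus
$s\mapsto P_{T-t,s}\,v(T-s)$ is constant on $[T-t,T]$, and $v(t)=P_{T-t,T}\,v(0)$.
\end{rem}

\section{Main results}\label{sec:results}

The new arguments concern Theorems \ref{thm:HL} and \ref{thm:GL}. The first two
cases follow from classical computations, which we include so as to cover all
four settings of \cite{Cotil}. In every case the proof shows that $V$ decays
exponentially. Since $\norm{v_i'}\leq q_iV$, the velocities then have a common
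limit.

\subsection{The irreducible and reversible case}

Let $\pi^*=\min_i\pi_i$, and let $c_P>0$ be the largest constant such that
\begin{equation}\label{eq:poincare}
\frac12\sum_{i\ne j}\pi_iA_{ij}(f_i-f_j)^2\geq c_P\sum_i\pi_if_i^2
\qquad\text{for all $f\in\mathbb{R}^N$ with }\sum_i\pi_if_i=0.
\end{equation}
Put $v^*=\sum_i\pi_iv_i(0)$ and
$\widetilde V=\big(\sum_i\pi_i\norm{v_i-v^*}^2\big)^{1/2}$.

\begin{thm}\label{thm:rev}
Under Assumption \ref{ass:rev}, a solution of Model \eqref{eq:CS} flocks, with
limiting velocity $v^*$, provided that
\[
\widetilde V(0)<\alpha c_P\sqrt{\pi^*/2}\int_{X(0)}^{+\infty}\psi(r)\,dr.
\]
\end{thm}

This is the theorem of \cite[Section 3.1]{Cotil}, with $\sqrt{\pi^*/2}$ in place
of the smaller $\sqrt{\pi^*}/2$.

\subsection{The Scrambling case}

For a matrix $G$, let
\[
\chi(G)=\min_{i\ne j}\Big(G_{ij}+G_{ji}+\sum_{l\ne i,j}\min(G_{il},G_{jl})\Big).
\]

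\begin{thm}[{\cite[Section 3.2]{Cotil}}]\label{thm:scram}
Let $G=A$ for Model \eqref{eq:CS} and $G=B$ for Model \eqref{eq:MT}. Under
Assumption \ref{ass:scram}, a solution flocks provided that
\[
V(0)<\alpha\chi(G)\int_{X(0)}^{+\infty}\psi(r)\,dr.
\]
\end{thm}

\subsection{The Hierarchical leadership case}

Under Assumption \ref{ass:HL}, every agent $i$ has a path to agent $1$. Its
\emph{height} $h_i$ is the length of the longest such path, and $H=\max_ih_i$. Set
\[
S_k=\{i : h_i\leq k\},\qquad V_k=\max_{i,j\in S_k}\norm{v_i-v_j}
\qquad(0\leq k\leq H).
\]
With $\kappa=\max_{i>1}a_i/A_i$, define
\begin{equation}\label{eq:phi}
\phi=\alpha A_*\psi\quad\text{for Model \eqref{eq:CS}},\qquad
\phi=\frac{\alpha\psi}{\kappa+\psi}\quad\text{for Model \eqref{eq:MT}}.
\end{equation}

\begin{thm}\label{thm:HL}
Under Assumption \ref{ass:HL}, a solution flocks provided that
\begin{equation}\label{eq:HL}
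\sum_{k=1}^HV_k(0)<\int_{X(0)}^{+\infty}\phi(r)\,dr.
\end{equation}
\end{thm}

The left-hand side is at most $HV(0)$. For $\psi(r)=(1+r^2)^{-\beta/2}$, both
models therefore flock unconditionally when $\beta\leq1$, including at the
critical value. For Model \eqref{eq:CS} with $\beta=2$ and $X(0)=0$, the bound on
$V(0)$ in Theorem \ref{thm:main} is multiplied by $\pi$.

\begin{exmp}\label{ex:chain}
For every $H$, Condition \eqref{eq:HL} is necessary on the following
configurations. Take $d=1$ and the chain $N\to\dots\to2\to1$, with unit weights
and all $a_i$ equal to $\kappa>0$. Let agents $1,\dots,N-1$ start at rest at the
origin, where they remain, and let $x_N(0)\geq0$ and $v_N(0)>0$. Then
$\sum_kV_k=V=v_N$, $X'=V$ and $V'=-\phi(X)V$, so that
\[
V(0)=V(t)+\int_{X(0)}^{X(t)}\phi(r)\,dr.
\]
If the solution flocks, letting $t\to+\infty$ gives \eqref{eq:HL}, because
$\phi>0$ and $X$ is bounded.
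\end{exmp}

\subsection{The General leadership case}

Set
\[
\hat A=\min_{i\to j}A_{ij},\qquad \bar A=\max_iA_i,\qquad
\bar B=\max_i\frac{A_i}{a_i+A_i},\qquad K=\max_{i\to j}\,(a_i+A_i-A_{ij}),
\]
and
\begin{align*}
\lambda(r)&=\alpha\hat A\psi(r),&\Lambda&=\alpha\bar A
&&\text{for Model \eqref{eq:CS},}\\
\lambda(r)&=\frac{\alpha\hat A\psi(r)}{K+\hat A\psi(r)},&\Lambda&=\alpha\bar B
&&\text{for Model \eqref{eq:MT}.}
\end{align*}

\begin{thm}\label{thm:GL}
Under Assumption \ref{ass:GL}, a solution flocks provided that
\begin{equation}\label{eq:GL}
V(0)<\frac1D\sup_{r\geq X(0)}(r-X(0))
\frac{\lambda(r)^D}{(\lambda(r)+\Lambda)^{D-1}}.
\end{equation}
\end{thm}

In this notation, the two conditions of \cite[Section 3.4]{Cotil} read
\[
V(0)<\frac1D\Big(\frac{D-1}{eD\Lambda}\Big)^{D-1}
\sup_{r\geq X(0)}(r-X(0))\lambda(r)^D,
\]
with $0^0=1$. We have $\lambda(r)\leq\Lambda$ by \eqref{eq:ratesGL} below, so the
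bound in \eqref{eq:GL} is at least $(e/2)^{D-1}$ times this one.

\begin{rem}
In the arXiv version of \cite{Cotil}, the constant $K$ is defined by an infimum.
The proof there needs the maximum, and the statement fails with the infimum.
Indeed, take the chain $3\to2\to1$ with unit weights and $a=(1,1,0)$. The infimum
is $0$, which would give unconditional flocking of Model \eqref{eq:MT} for every
$\psi$. But agents $1$ and $2$ evolve on their own, and by Example \ref{ex:chain}
they need not flock when $\psi$ is integrable. This correction does not concern
Theorem \ref{thm:main}.
\end{rem}

\section{Proof of main results}\label{sec:proof}

\subsection{A sufficient condition for flocking}

All four proofs end with this version of the argument of Ha and Liu \cite{HL}.

\begin{prop}\label{prop:crit}
Let $\phi:\mathbb{R}_+\to(0,+\infty)$ be non-increasing and let
$X(0)<R\leq+\infty$. Let $W$ be locally Lipschitz, with $V\leq W\leq CV$ for some
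constant $C>0$. Suppose that
\[
W'\leq-\phi(X)V\quad\text{whenever }X<R,\qquad\text{and}\qquad
W(0)<\int_{X(0)}^R\phi(r)\,dr.
\]
Then $X$ is bounded and $V$ decays exponentially.
\end{prop}

\begin{proof}
After decreasing $R$, we may assume that it is finite. If $X$ reached $R$, for the
first time at $\tau$, a change of variables (valid since $X$ is Lipschitz on
$[0,\tau]$ and $\phi$ is bounded) would give
\[
\int_{X(0)}^R\phi(r)\,dr=\int_0^\tau\phi(X)X'\,dt
\leq\int_0^\tau\phi(X)V\,dt\leq W(0),
\]
against the hypothesis. So $X<R$ at all times. Hence $W'\leq-\phi(R)W/C$, and
$V(t)\leq W(0)e^{-\phi(R)t/C}$.
\end{proof}

\subsection{The irreducible and reversible case}

\begin{proof}[Proof of Theorem \ref{thm:rev}]
We use the same energy estimate as \cite{Cotil}. Since $\pi_iq_{ij}$ is symmetric
in $i$ and $j$, the mean $\sum_i\pi_iv_i$ stays equal to $v^*$, and
\[
(\widetilde V^2)'=-\sum_{i\ne j}\pi_iq_{ij}\norm{v_i-v_j}^2
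\leq-2\alpha c_P\psi(X)\widetilde V^2
\]
by \eqref{eq:poincare}, applied to each coordinate of $v_i-v^*$. Put
$C=\sqrt{2/\pi^*}$ and $W=C\widetilde V$. For $i\ne j$ we have
$\norm{v_i-v_j}^2\leq2\norm{v_i-v^*}^2+2\norm{v_j-v^*}^2\leq W^2$. Also
$\widetilde V\leq V$, as $v^*$ is an average of the velocities. Thus
$V\leq W\leq CV$ and $W'\leq-\alpha c_P\psi(X)V$. Apply Proposition
\ref{prop:crit} with $R=+\infty$; then $\norm{v_i-v^*}\leq V\to0$.
\end{proof}

\subsection{The Scrambling case}

\begin{proof}[Proof of Theorem \ref{thm:scram}]
This is the usual diameter estimate, as in \cite{MT2}. Apply Lemma \ref{lem:diam}
to the set of all pairs, choosing $i\ne j$. The numbers $u_i-u_l$ and $u_l-u_j$
are non-negative and add up to $V$, so
\[
V'=-(q_{ij}+q_{ji})V-\sum_{l\ne i,j}\big(q_{il}(u_i-u_l)+q_{jl}(u_l-u_j)\big)
\leq-\chi(q)V.
\]
Since $q_{ln}\geq\alpha G_{ln}\psi(X)$ for all $l\ne n$, we have
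$\chi(q)\geq\alpha\chi(G)\psi(X)$. Apply Proposition \ref{prop:crit} with $W=V$
and $R=+\infty$.
\end{proof}

\subsection{The Hierarchical leadership case}\label{subsec:prfHL}

\begin{proof}[Proof of Theorem \ref{thm:HL}]
For $i>1$, put $s=\sum_{l\ne i}A_{il}\psi(\norm{x_i-x_l})\geq A_i\psi(X)$. The
total rate $q_i$ is $\alpha s$ or $\alpha s/(a_i+s)$, according to the model. In
both cases \eqref{eq:phi} gives $q_i\geq\phi(X)$.

Fix $1\leq k\leq H$ and take $i,j,u$ from Lemma \ref{lem:diam}, with
$P=S_k\times S_k$. Let $m$ and $M$ be the minimum and maximum of $u_l$ over
$l\in S_{k-1}$, so that $u_j\leq m\leq M\leq u_i$. Heights decrease strictly along
edges, so every edge starting in $S_k$ ends in $S_{k-1}$. If $i>1$, it follows that
\[
u_i'\leq q_i(M-u_i)\leq\phi(X)(M-u_i).
\]
This also holds if $i=1$, for then $u_i'=0$, and $M=u_i$ because $1\in S_{k-1}$.
Symmetrically, $u_j'\geq\phi(X)(m-u_j)$. Subtracting, and using $M-m\leq V_{k-1}$,
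we get
\begin{equation}\label{eq:stepHL}
V_k'\leq\phi(X)(V_{k-1}-V_k).
\end{equation}
As $V_0=0$ and $V_H=V$, the sum $W=V_1+\dots+V_H$ satisfies $W'\leq-\phi(X)V$ and
$V\leq W\leq HV$. Apply Proposition \ref{prop:crit} with $R=+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For Model \eqref{eq:MT}, note that $B_*=1/(1+\kappa)$ and $\kappa\leq\bar a/A_*$.
Since $\psi\leq1$, the ratio $(\kappa+1)/(\kappa+\psi)$ is non-increasing in
$\kappa$. Hence
\[
\phi=\alpha B_*\frac{(\kappa+1)\psi}{\kappa+\psi}
\geq\alpha B_*\frac{(\bar a+A_*)\psi}{\bar a+A_*\psi}.
\]
For either model, the hypothesis thus provides $r>X(0)$ with
$HV(0)<(r-X(0))\phi(r)$. As $\phi$ is non-increasing, \eqref{eq:HL} follows.
\end{proof}

\begin{rem}
The decay estimate in \cite[Section 4.4]{Cotil} is recovered too. With
$\omega=\phi(\sup_tX(t))$, Inequality \eqref{eq:stepHL} and $V_{k-1}\leq V_k$ give
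$(e^{\omega t}V_k)'\leq\omega e^{\omega t}V_{k-1}$. Integrating for $k=1,\dots,H$
in turn yields
\[
V(t)\leq V(0)\,e^{-\omega t}\sum_{n=0}^{H-1}\frac{(\omega t)^n}{n!}.
\]
\end{rem}

\subsection{The General leadership case}

Without a hierarchy, an agent may also be pulled the wrong way. This adds one term
to \eqref{eq:stepHL}, and geometric weights restore the cancellation.

\begin{proof}[Proof of Theorem \ref{thm:GL}]
Choose $R>X(0)$ such that, with $\lambda=\lambda(R)$,
\[
DV(0)<(R-X(0))\,c,\qquad\text{where}\quad
c=\frac{\lambda^D}{(\lambda+\Lambda)^{D-1}}.
\]
Whenever $X\leq R$, every value of $\psi$ occurring in the rates lies in
$[\psi(R),1]$. Therefore
\begin{equation}\label{eq:ratesGL}
q_{ij}\geq\lambda\quad\text{for every edge }i\to j,\qquad
q_i\leq\Lambda\quad\text{for every }i.
\end{equation}
For Model \eqref{eq:MT}, the first bound comes from $q_{ij}\geq\alpha y/(K+y)$,
where $y=A_{ij}\psi(\norm{x_i-x_j})\geq\hat A\psi(R)$. We work at such times, with
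\[
U_k=\max\{\norm{v_i-v_j} : d_{ij}\leq k\},\qquad\text{so that}\quad
U_0=0\quad\text{and}\quad U_D=V.
\]

Fix $1\leq k\leq D$ and take $i,j,u$ from Lemma \ref{lem:diam}, applied to $U_k$.
Let $m$ and $M$ be the minimum and maximum of $u_l$ over all agents. Choose paths
of length at most $k$ from $i$ and $j$ to a common vertex. Advance one step along
each, staying in place if the path has length zero. This gives agents $i_1,j_1$
with $d_{i_1j_1}\leq k-1$. We claim that
\[
u_i'\leq\lambda(u_{i_1}-u_i)+\Lambda(M-u_i),\qquad
u_j'\geq\lambda(u_{j_1}-u_j)+\Lambda(m-u_j).
\]
If $i_1\ne i$, split off the amount $\lambda$ from the rate $q_{ii_1}$, which
produces the first term; if $i_1=i$, that term is zero. By \eqref{eq:ratesGL}, the
remaining rates are non-negative with sum at most $\Lambda$, so they contribute at
most $\Lambda(M-u_i)$. The bound for $j$ is symmetric. Subtracting, and using
$u_{i_1}-u_{j_1}\leq U_{k-1}$ and $M-m\leq V$, we get
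\[
U_k'\leq\lambda(U_{k-1}-U_k)+\Lambda(V-U_k)
=(\lambda+\Lambda)\big[(V-U_k)-\theta(V-U_{k-1})\big],
\]
where $\theta=\lambda/(\lambda+\Lambda)$. For $W=\sum_{k=1}^D\theta^{D-k}U_k$,
these bounds telescope to
\[
W'\leq-(\lambda+\Lambda)\theta^DV=-cV.
\]
Since $V\leq W\leq DV$, Proposition \ref{prop:crit} applies with the constant
function $\phi=c$.
\end{proof}

\end{document}
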